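\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\bf Vassiliev invariants of symmetric knots\\ and wheel diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which $n$-equivalence classes of knots contain a knot with a
cyclic or free period of prime order $p$. For $n<p$ these are the classes
congruent to torus knots modulo $p$, and in this range the Kontsevich
integral of a periodic knot reduces modulo $p$ to an explicit series of wheels.
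For $n<2p$ one more family of generators appears, and for arbitrary $n$
the answer is given by a finite list. It follows that, up to order
$p^2/\log^3p$, the symmetric knots span a negligible part of the group
of knots modulo $p$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime. Call an oriented knot $K\subset S^3$ {\em $p$-symmetric\/}
if it is invariant under an orientation preserving diffeomorphism of $S^3$ of
order $p$ which acts freely on $K$. The knot is {\em periodic\/} if the
diffeomorphism has an axis, and {\em freely periodic\/} otherwise.

Symmetry puts strong arithmetic constraints on knot polynomials. The first of
them is Murasugi's congruence for the Alexander polynomial of a periodic
knot~\cite{Mu1}. Congruences for the Jones polynomial and other quantum
invariants were found in~\cite{Mu2,Tr,Y,CL}, and free periods were studied by
Hartley~\cite{Har} and Chbili~\cite{Chb}. These results are necessary
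conditions. The converse problem, to decide which values of an invariant are
taken by symmetric knots, was taken up for the Alexander polynomial by
Davis and Livingston~\cite{DL}.

We solve the converse problem for all Vassiliev invariants of bounded order
at once. Two knots are {\em $n$-equivalent\/} if no Vassiliev invariant of
order $\le n$, with values in any abelian group, distinguishes them. The
equivalence classes $[K]$ form an abelian group $G_n$. Every $p$-symmetric knot
has a {\em type\/} $(a,b)$, which records the action and the equivariant
homotopy class of the knot (see Section~3). The torus knot $T(a,b)$ has type
$(a,b)$, and a periodic knot having linking number $\lambda$ with its axis has
type $(p,\lambda)$. Let $P_n(a,b)\subset G_n$ be the set of classes of
knots of type $(a,b)$, and let $P_n$ be the union of these sets.

\begin{thm}\label{th:main}\

(i) If $n<p$, then
$$P_n(a,b)=[T(a,b)]+pG_n .$$

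(ii) If $n<2p$, then
$$P_n(a,b)=[T(a,b)]+pG_n+\sum_j\Z E_j ,$$
where $E_j$ are the classes of the symmetric singular knots with $p$ double
points described in Section~4.

(iii) For every $n$ the set $P_n$ is the union of the cosets $[L]+pG_n$, where
$L$ runs over the finite list $\cL(p,n)$ constructed in Section~4.
\end{thm}

For periodic knots and orders below $p$, the values of the invariants can be
written down without reference to any knot. Let $Z$ be the Kontsevich integral,
$\chi$ the symmetrization map, and $w_{2k}$ the wheel with $2k$ spokes. Put
$$
\Omega_\lambda=\exp\sum_{k\ge1}b_{2k}\lambda^{2k}w_{2k},
\qquad\text{where}\quad
\sum_{k\ge1}b_{2k}x^{2k}=\frac12\log\frac{\sinh(x/2)}{x/2}.
$$

\begin{thm}\label{th:wheels}
Let $K$ be a knot of period $p$ having linking number $\lambda>0$ with its
axis. Let $v=W\circ Z$ be an integer-valued Vassiliev invariant of order $<p$.
Then the rational number $W(\chi\Omega_\lambda)$ is $p$-integral, and
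$$v(K)\equiv W(\chi\Omega_\lambda)\pmod p .$$
\end{thm}

In particular $v(K)$ is divisible by $p$ whenever $W$ vanishes on products of
wheels. The next theorem shows that the constraints on symmetric knots remain
very strong far beyond order $p$.

\begin{thm}\label{th:size}
Let $Q_n$ be the subspace of $G_n/pG_n$ spanned by all $p$-symmetric knots.
For $n\ge p$ we have
$$\dim Q_n\le(2n)^{2n/p+3}.$$
Consequently $\dim Q_n/\dim(G_n/pG_n)\to0$ as $p\to\infty$, uniformly for
$p\le n\le p^2/\log^3p$.
\end{thm}

The closest earlier work is that of Przytycki~\cite{P}, who compared a periodic
knot with a torus knot in the Vassiliev--Gusarov skein module of order less
than the period. For knots with an axis, the inclusion $\subset$ in
Theorem~\ref{th:main}(i) is essentially his criterion. The idea of cancelling
free orbits modulo $p$ goes back to~\cite{Mu2,Tr,P}. What we add is the
converse, the case of free periods, the description by wheels, and the results
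in orders $\ge p$. For the last of these, we apply the cancellation to singular
knots and control the way a knot can wind around the axis.

Our answer has two limitations. For $n\ge2p$ it is a finite list and not a
closed formula. Also, the symmetric knots that we construct are in general
composite, and we do not show that they can be chosen prime.

Section~2 collects the facts that we use about Vassiliev invariants and the
Kontsevich integral. In Section~3 we describe symmetric knots by their
quotients and construct a finite set of singular test knots. In Section~4,
Theorems~\ref{th:main} and~\ref{th:size} are reduced to two propositions on
singular knots, which are proved in Section~5. Theorem~\ref{th:wheels} and its
consequences for the colored Jones polynomial are proved in Section~6.

\section{Vassiliev invariants and wheel diagrams}

An invariant $v$ of knots in an oriented $3$-manifold, with values in an abelian
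group, is extended to singular knots by the rule
$v(K_\times)=v(K_+)-v(K_-)$. It has order $\le n$ if it vanishes on singular
knots with more than $n$ double points. A product of ring-valued invariants of
orders $\le n$ and $\le n'$ has order $\le n+n'$. See~\cite{BN} for details.

We use the following theorem of Gusarov and Habiro.

\begin{prop}[\cite{G,H}]\label{pr:GH}
Connected sum makes the set $G_n$ of $n$-equivalence classes of knots in $S^3$
a finitely generated abelian group. The map $K\mapsto[K]\in G_n$ is a Vassiliev
invariant of order $\le n$.
\end{prop}

The rank of $G_n$ is the dimension of the space of primitive rational
invariants of order $\le n$. By Dasbach's theorem~\cite{Das}, for all large $n$
\begin{equation}\label{eq:das}
\dim(G_n/pG_n)\ \ge\ \operatorname{rank}G_n\ \ge\ e^{\sqrt n}.
\end{equation}

Let $\cA$ be the algebra of chord diagrams modulo the four-term relation, with
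rational coefficients and completed by degree. Let $\Theta$ be the diagram with
one chord. Let $\cB$ be the algebra of uni-trivalent diagrams, with disjoint
union as the product, and let $\chi:\cB\to\cA$ be the symmetrization
isomorphism. The cabling operator $\psi_\lambda:\cA\to\cA$ multiplies $\chi(D)$
by $\lambda^k$ if the diagram $D$ has $k$ legs.

We normalize the Kontsevich integral $Z$ as in~\cite{BLT} and take its values
in $\cA/\Theta\cA$, so that it does not depend on a framing. By Kontsevich's
theorem~\cite{K,BN}, every rational invariant of order $\le n$ equals $W\circ Z$
for a unique linear functional $W$ on $\cA/\Theta\cA$ which vanishes in
degrees $>n$.

The wheels formula of~\cite{BLT} gives the value $\chi\Omega_1$ on the unknot.
Combined with the connected cabling formula from the same paper, it gives,
for coprime $m$ and $\lambda>0$,
\begin{equation}\label{eq:torus}
Z\bigl(T(m,\lambda)\bigr)=
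\psi_\lambda\Bigl(\chi\Omega_1\cdot\exp\frac{m\Theta}{2\lambda}\Bigr)
\quad\text{in }\cA/\Theta\cA .
\end{equation}

\section{Symmetric knots and their quotients}

Regard $S^3$ as the unit sphere in $\C^2$, and let $\zeta=e^{2\pi i/p}$.
For coprime integers $a$ and $b$ put
$$
\rho_{a,b}(z,w)=(\zeta^az,\zeta^bw),\qquad
T(a,b):\ \theta\mapsto\tfrac1{\sqrt2}\bigl(e^{2\pi ia\theta},e^{2\pi ib\theta}\bigr).
$$
Call a loop $\gamma$ {\em equivariant\/} if it misses the fixed points of
$\rho_{a,b}$ and satisfies $\gamma(\theta+1/p)=\rho_{a,b}\gamma(\theta)$. A knot
has {\em type\/} $(a,b)$ if it is equivalent to an embedded equivariant loop
which is homotopic to $T(a,b)$ through equivariant loops. Such a knot is
$p$-symmetric.

\begin{lemma}\label{lem:type}
A periodic knot having linking number $\pm\lambda$ with its axis, $\lambda>0$,
has type $(p,\lambda)$. A freely periodic knot has a type $(a,b)$ with
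$p\nmid ab$, and in this case only the residues of $a$ and $b$ modulo $p$
matter.
\end{lemma}

\begin{proof}
A smooth action of a finite group on $S^3$ is conjugate to an orthogonal
one~\cite{DiL}. We may therefore assume that the symmetry is some $\rho_{a,b}$.
After replacing it by a power and reparametrizing the knot, we may assume that
the knot is an equivariant loop.

An equivariant loop is the same thing as a path from a point $x$ to
$\rho_{a,b}(x)$ in the complement of the fixed set. If the action is free, the
space of such paths is connected, because $S^3$ is simply connected.

If the action has an axis, we may assume that $p\mid a$, so that the axis is
$\{w=0\}$. The paths are then classified by the increment of $\arg w$, which is
$2\pi/p$ times the linking number. Conjugating both coordinates preserves the
orientation of $S^3$ and changes the sign of this number.
\end{proof}

From now on $X$ denotes the quotient, by one of these actions, of the
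complement of its fixed set. Thus $X$ is either an open solid torus with
$\pi_1X=\Z$, or one of the $p-1$ lens spaces $S^3/\rho_{1,b}$ with
$\pi_1X=\Z/p$.

A knot or singular knot $S$ in $X$ is {\em admissible\/} if its homotopy class
maps to a generator of the deck group. Its preimage $\wt S$ is then a knot or
singular knot in $S^3$, with $p$ times as many double points. The knots of type
$(a,b)$ are the preimages of the knots in $X$ homotopic to the quotient of
$T(a,b)$.

\begin{lemma}\label{lem:sum}
The set $P_n(a,b)$ is a union of cosets of $pG_n$.
\end{lemma}

\begin{proof}
Tie a knot $J$ into a knot $S\subset X$ inside a small ball. This does not change
the homotopy class of $S$, and it replaces $\wt S$ by its connected sum with $p$
copies of $J$. So it adds $p[J]$ to $[\wt S]$. By Proposition~\ref{pr:GH}, every
element of $G_n$ is the class of some knot $J$.
\end{proof}

Let $D$ be a chord diagram with $i$ chords. Contracting its chords gives a graph
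$\Gamma_D$ with first Betti number $i+1$. A singular knot in $X$ with diagram $D$
is a map $\Gamma_D\to X$. As $\pi_1X$ is abelian, the homotopy class of this map
is a homomorphism $H_1(\Gamma_D)\to\pi_1X$. We call $D$ together with this
homomorphism the {\em homotopy type\/} of the singular knot.

\begin{lemma}\label{lem:homotopy}
Let $u$ be an invariant of order $\le d$ of admissible knots in $X$.

(i) The value of $u$ on a singular knot with $d$ double points depends only on
its homotopy type.

(ii) Suppose that $u$ vanishes on one singular knot of each admissible homotopy
type with at most $d$ double points. Then $u=0$.
\end{lemma}

\begin{proof}
By general position, two singular knots of the same homotopy type are related
by isotopies and by crossing changes away from the double points
(cf.~\cite{St}). A crossing change alters $u$ by its value on a singular knot
with one more double point. This gives (i), and (ii) follows by descending
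induction on the number of double points.
\end{proof}

In a lens space there are at most $p^{i+1}$ homotopy types with a given diagram
of $i$ chords. In the solid torus there are infinitely many, and we need
representatives that depend on the type in a controlled way.

Let $X$ be the solid torus, viewed as the complement of the image of the axis.
Choose edges $e_0,\dots,e_i$ of $\Gamma_D$ whose complement is a spanning tree.
(For $i=0$ the edge $e_0$ is the whole circle.) Choose disjoint cylinders
$B_0,\dots,B_i$ around $i+1$ short segments of the axis. Fix a singular knot with
diagram $D$ which is null-homotopic as a map of $\Gamma_D$, and which meets
$B_s$ in a single subarc of $e_s$ parallel to the axis.

For $j=(j_0,\dots,j_i)\in\Z^{i+1}$, replace the arc in $B_s$ by a helix making
$j_s$ turns around the axis. Denote the result by $S(D;j)$. These singular knots
have the following three properties.
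\begin{itemize}
\item[(a)] They represent all homotopy types with diagram $D$.
\item[(b)] $S(D;j)$ is admissible if and only if $p\nmid j_0+\dots+j_i$.
\item[(c)] The preimage of the helix in $B_s$ is a braid on $p$ strands.
Adding $p$ to $j_s$ multiplies this braid by a full twist and changes nothing
else in the preimage.
\end{itemize}

Define the finite set $\cS(p,n)$ of {\em test knots\/} to consist of
\begin{itemize}
\item the admissible knots $S(D;j)$ such that $D$ has at most $n/p$ chords
and $0\le j_s<p(n+1)$ for all $s$;
\item for each of the $p-1$ lens spaces, one singular knot of each admissible
homotopy type with at most $n/p$ double points.
\end{itemize}

\section{Reduction to singular knots}

For an invariant $v$ of knots in $S^3$, define an invariant $\bar v$ of
admissible knots in $X$ by $\bar v(S)=v(\wt S)$. We extend $\bar v$ to singular
knots by resolving the double points in $X$. Theorems~\ref{th:main}
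and~\ref{th:size} follow from the next two propositions.

\begin{prop}\label{pr:frob}
Let $v$ take values in a vector space over $\F_p$. Then
$$\bar v(S)=v(\wt S)$$
for every admissible singular knot $S$. In particular, if $v$ has order $\le n$,
then $\bar v$ has order $\le\lfloor n/p\rfloor$.
\end{prop}

\begin{prop}\label{pr:test}
An $\F_p$-valued invariant $v$ of order $\le n$ vanishes on all $p$-symmetric
knots if and only if $v(\wt S)=0$ for all $S\in\cS(p,n)$.
\end{prop}

Both are proved in Section~5. We first define the objects that appear in
Theorem~\ref{th:main}.

Fix a type $(a,b)$, and let $c\in\pi_1X$ be the class of the quotient of
$T(a,b)$. For $j\in\pi_1X$ choose a singular knot $S_j\subset X$ with one double
point, whose two lobes have classes $j$ and $c-j$. Let $E_j\in G_n$ be the value
of the invariant $K\mapsto[K]$ on $\wt S_j$. For example, for the type
$(p,\lambda)$ and $0<j<\lambda$, one can take for $S_j$ the closed braid
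$\sigma_1\cdots\sigma_{\lambda-1}$ with its $j$th crossing made singular.

Next, let $r=\dim(G_n/pG_n)$ and $N=(p-1)nr$. The list $\cL(p,n)$ consists of
the preimages of all resolutions of the knots in $\cS(p,N)$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $v(K)$ be the image of $[K]$ in $G_n/pG_n$. By Propositions~\ref{pr:GH}
and~\ref{pr:frob}, the invariant $\bar v$ has order $\le\lfloor n/p\rfloor$. By
Lemma~\ref{lem:sum}, it is enough to find the values of $\bar v$.

(i) If $n<p$, then $\bar v$ has order zero. It is therefore constant on the
knots in the class $c$, where it equals $v(T(a,b))$.

(ii) If $n<2p$, then $\bar v$ has order $\le1$. By
Lemma~\ref{lem:homotopy}(i) and Proposition~\ref{pr:frob}, a crossing change
whose singular knot has lobes $j$ and $c-j$ alters $\bar v$ by $\pm E_j$. Every
knot in the class $c$ is obtained from the quotient of $T(a,b)$ by crossing
changes. This proves the inclusion $\subset$.

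Conversely, take any knot in the class $c$. Pull a finger from it along a loop
in $X$, return to a nearby point of the knot, and pass the tip of the finger
through the knot. Choosing the loop suitably, we obtain a crossing change with
any prescribed lobes. A half turn of the tip reverses the sign of this crossing
change. So we can add or subtract any $E_j$, as many times as we wish.

(iii) Every knot in $\cL(p,n)$ is $p$-symmetric, so all the cosets in question
lie in $P_n$. For the opposite inclusion, let $x_1,\dots,x_r$ be the coordinates
of $v$ in a basis of $G_n/pG_n$, and let $K_0$ be $p$-symmetric. The function
$$
f(K)=\prod_{s=1}^r\Bigl(1-\bigl(x_s(K)-x_s(K_0)\bigr)^{p-1}\Bigr)\in\F_p
$$
is an invariant of order $\le N$. It equals $1$ if $[K]\in[K_0]+pG_n$, and $0$
otherwise.

As $f(K_0)\ne0$, Proposition~\ref{pr:test} gives $S\in\cS(p,N)$ with
$f(\wt S)\ne0$. By Proposition~\ref{pr:frob} we have $\bar f(S)\ne0$. So $f$ is
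nonzero on the preimage $L$ of some resolution of $S$, which means that
$[K_0]\in[L]+pG_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:size}]
A linear functional on $G_n/pG_n$ is an invariant of order $\le n$. By
Proposition~\ref{pr:test}, it annihilates $Q_n$ if and only if it annihilates the
classes of the preimages of the test knots. Hence $\dim Q_n\le|\cS(p,n)|$.

Let $d=\lfloor n/p\rfloor$. For $i\le d$ there are at most
$(2i-1)!!\le(2n/p)^i$ chord diagrams with $i$ chords. Each gives at most
$(p(n+1))^{i+1}$ test knots in the solid torus. It gives at most
$p^{i+2}\le(p(n+1))^{i+1}$ test knots in the lens spaces. Since $p\le n$,
$$
|\cS(p,n)|\le 2\sum_{i\le d}\Bigl(\frac{2n}p\Bigr)^i\bigl(p(n+1)\bigr)^{i+1}
\le\sum_{i\le d}(2n)^{2i+2}\le(2n)^{2d+3}.
$$
If $p\le n\le p^2/\log^3p$ and $p$ is large, then
$$
\log\dim Q_n\le\Bigl(\frac{2n}p+3\Bigr)\log2n
\le\frac{6\sqrt n}{\sqrt{\log p}}+3\log2n=o(\sqrt n).
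$$
The last assertion of the theorem now follows from~(\ref{eq:das}).
\end{proof}

\begin{rem}
For odd $p$ the range $n<p$ in Theorem~\ref{th:main}(i) cannot be enlarged.
Write the skein relation for the HOMFLY polynomial as
$\alpha H_+-\alpha^{-1}H_-=zH_0$, and put $\alpha-\alpha^{-1}=\delta z$. Expand $H$
in $\Z[\frac12,\delta][[z]]$, with $\alpha=1+\delta z/2+\cdots$. Then
$H_+-H_-=z(H_0-\delta H_+)+O(z^2)$, and at $z=0$ a link with $l$ components has
the value $\delta^{l-1}$.

The coefficient $v$ of $z^p$ has order $\le p$. For the type $(p,2)$, the knot
$\wt S_1$ is the closed $2$-braid with $p$ double points. Smoothing $k$ of them
leaves two components if $k$ is odd, and one if $k$ is even. Therefore
$$
v(\wt S_1)=\sum_{k\text{ even}}\binom pk(-\delta)^{p-k}
+\delta\sum_{k\text{ odd}}\binom pk(-\delta)^{p-k}
\equiv\delta-\delta^p\pmod p .
$$
By Proposition~\ref{pr:frob}, $v$ modulo $p$ is not constant on the knots of
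type $(p,2)$.

If these knots all lay in one coset of $pG_p$, then $v$ modulo $p$ would be
constant on them. Indeed, for any $K$ and $J$, the value of $v$ on the sum of $K$
with $m$ copies of $J$ is the coefficient of $z^p$ in $H(K)H(J)^m$. Since
$H(J)=1+O(z^2)$, we have $H(J)^p\equiv1$ modulo $(p,z^{2p})$.
\end{rem}

\section{Proofs of Propositions~\ref{pr:frob} and~\ref{pr:test}}

\begin{proof}[Proof of Proposition~\ref{pr:frob}]
Let $S$ have $i$ double points, and let $C$ be the set of the $pi$ double points
of $\wt S$. The deck group acts freely on $C$.

For $I\subset C$, let $\wt S_I$ be the singular knot obtained by resolving
negatively all the double points outside $I$. For $J\subset C$, let $K_J$ be the
knot obtained by resolving the points of $J$ positively and the others
negatively. By definition
$v(\wt S_I)=\sum_{J\subset I}(-1)^{|I\setminus J|}v(K_J)$, and M\"obius inversion
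gives
$$v(K_J)=\sum_{I\subset J}v(\wt S_I).$$

The covering preserves the signs of crossings. So the preimages of the
resolutions of $S$ are the knots $K_J$ for which $J$ is a union of orbits. Hence
\begin{equation}\label{eq:orbits}
\bar v(S)=\sum_{J\text{ invariant}}(-1)^{i-|J|/p}\sum_{I\subset J}v(\wt S_I)
=\sum_{I\text{ meets every orbit}}v(\wt S_I).
\end{equation}

A deck transformation $\rho$ preserves the orientations of $S^3$ and of $\wt S$,
and it carries $\wt S_I$ to $\wt S_{\rho I}$. These two singular knots are
therefore equivalent. The subsets $I$ which are not invariant fall into orbits of
size $p$, and each such orbit contributes zero to~(\ref{eq:orbits}). The only
invariant subset meeting every orbit is $C$ itself, and $\wt S_C=\wt S$.

This proves that $\bar v(S)=v(\wt S)$. If $v$ has order $\le n$, the right-hand
side vanishes as soon as $pi>n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:test}]
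If $v$ vanishes on all $p$-symmetric knots, then $\bar v=0$ for every $X$. So
$v(\wt S)=0$ for all admissible $S$ by Proposition~\ref{pr:frob}.

Conversely, suppose that $v(\wt S)=0$ for all test knots. By
Lemma~\ref{lem:type} we have to show that $\bar v=0$ for every $X$. By
Proposition~\ref{pr:frob}, the invariant $\bar v$ has order $\le\lfloor n/p\rfloor$
and vanishes on the test knots. For a lens space,
Lemma~\ref{lem:homotopy}(ii) finishes the proof.

Let $X$ be the solid torus, and let $D$ have $i\le n/p$ chords. Fix
$j^0\in\{0,\dots,p-1\}^{i+1}$ with $p\nmid j^0_0+\dots+j^0_i$. For
$k\in\Z^{i+1}$ put
$$\varphi(k)=v\bigl(\wt S(D;j^0+pk)\bigr).$$
By property (c), increasing $k_s$ by one inserts a full twist $\tau_s$ into the
$s$th braid.

A full twist is a pure braid, so it can be made trivial by crossing changes.
Hence $\tau_s-1$ is an integer combination of singular braids with one double
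point. Any finite difference of $\varphi$ of order $n+1$ is thus a combination of
values of $v$ on singular knots with more than $n$ double points, and it
vanishes.

By Newton's interpolation formula, $\varphi$ is determined by its values on
$\{0,\dots,n\}^{i+1}$. These values come from test knots, so $\varphi=0$. Thus
$\bar v$ vanishes on all admissible $S(D;j)$, and $\bar v=0$ by property (a) and
Lemma~\ref{lem:homotopy}(ii).
\end{proof}

\section{Wheels and the colored Jones polynomial}

We write $\Z_{(p)}$ for the ring of $p$-integral rational numbers.

\begin{proof}[Proof of Theorem~\ref{th:wheels}]
Let $n<p$ be the order of $v$. By Proposition~\ref{pr:frob}, the reduction of
$\bar v$ modulo $p$ has order zero. So Lemma~\ref{lem:type} gives
$v(K)\equiv v(T(p,\lambda))\pmod p$.

Consider the function
$$
f(m)=W\Bigl(\psi_\lambda\Bigl(\chi\Omega_1\cdot\exp\frac{m\Theta}{2\lambda}\Bigr)\Bigr).
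$$
It is a polynomial in $m$ of degree $\le n$. By~(\ref{eq:torus}),
$f(m)=v(T(m,\lambda))$ whenever $m$ is prime to $\lambda$.

In particular, $f(1+\lambda s)$ is an integer for all integers $s\ge0$. An
integer-valued polynomial of degree $<p$ has its coefficients in $\Z_{(p)}$.
Since $p\nmid\lambda$, it follows that $f\in\Z_{(p)}[m]$. Therefore
$$v(K)\equiv f(p)\equiv f(0)\pmod p .$$
Finally, $w_{2k}$ has $2k$ legs, so
$\psi_\lambda(\chi\Omega_1)=\chi\Omega_\lambda$ and $f(0)=W(\chi\Omega_\lambda)$.
\end{proof}

Let $a_2$ be the coefficient of $z^2$ in the Conway polynomial. Recall that
$a_2(T(a,b))=(a^2-1)(b^2-1)/24$. For $v=W\circ Z$ of order $n$, define a
polynomial $\Phi_v$ by $\Phi_v(\lambda^2)=W(\chi\Omega_\lambda)$. It has degree
$\le n/2$.

\begin{corol}
Let $p\ge5$, and let $v$ be an integer-valued invariant of order $\le p-2$.

(i) The polynomial $\Phi_v$ has coefficients in $\Z_{(p)}$, and every knot of
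period $p$ satisfies
$$v(K)\equiv\Phi_v\bigl(1-24a_2(K)\bigr)\pmod p .$$

(ii) If $K$ is $p$-symmetric and $p$ divides $a_2(K)$, then $v(K)$ is congruent
modulo $p$ to the value of $v$ on the unknot.
\end{corol}

\begin{proof}
(i) By Theorem~\ref{th:wheels}, $\Phi_v$ has $p$-integral values at
$1^2,2^2,\dots,(\frac{p-1}2)^2$. These numbers are distinct modulo $p$, and
$\deg\Phi_v\le\frac{p-3}2$. Lagrange interpolation gives
$\Phi_v\in\Z_{(p)}[x]$.

For $v=a_2$ we have $\Phi_v(x)=(1-x)/24$. So $\lambda^2\equiv1-24a_2(K)$ modulo
$p$, and the formula follows from Theorem~\ref{th:wheels}.

(ii) For a periodic knot this follows from (i), because $\Phi_v(1)$ is the value
of $v$ on the unknot.

Let $K$ be freely periodic of type $(a,b)$. By Proposition~\ref{pr:frob},
$a_2(K)\equiv a_2(T(a,b))$, so $p$ divides $(a^2-1)(b^2-1)$. By
Lemma~\ref{lem:type} we may assume that $a=\pm1$ or $b=\pm1$. Then $T(a,b)$ is
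the unknot, and Proposition~\ref{pr:frob} gives $v(K)\equiv v(T(a,b))$.
\end{proof}

Let $J_N(K;q)\in\Z[q^{\pm1}]$ be the Jones polynomial colored by the
$N$-dimensional representation of $sl_2$. Let $\Delta(K;t)$ be the symmetrized
Alexander polynomial. Both are normalized to be $1$ on the unknot. Put
$$[k]_q=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}}.$$
The Melvin--Morton--Rozansky theorem~\cite{BNG} says that $J_N(K;q)$ and
$\Delta(K;q^N)$ are inverse to each other to leading order for large $N$. For a
periodic knot we obtain the lower order terms as well, modulo $p$ and below
order $p$.

\begin{corol}
Let $K$ have odd prime period $p$ and linking number $\lambda>0$ with its axis.
Then for every $N\ge1$
$$
J_N(K;q)\equiv\frac{[\lambda N]_q}{[\lambda]_q[N]_q}
\qquad\text{and}\qquad
J_N(K;q)\,\Delta(K;q^N)\equiv\frac{\lambda}{[\lambda]_q}
$$
in $\Z_{(p)}[[q-1]]$, modulo $p$ and $(q-1)^p$.
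\end{corol}

\begin{proof}
The coefficients of $(q-1)^i$ in $J_N$ and of $(t-1)^i$ in $\Delta$ are
integer-valued invariants of order $\le i$. By the proof of
Theorem~\ref{th:wheels}, for $i<p$ their values on $K$ are found modulo $p$ by
setting $m=0$ in their values on $T(m,\lambda)$, which are polynomials in $m$.

By Morton's formula~\cite{Mor},
$$
J_N(T(m,\lambda);q)=\frac{q^{m\lambda(1-N^2)/4}}{[N]_q}
\sum_{k=-(N-1)/2}^{(N-1)/2}q^{mk(\lambda k+1)}\,[2\lambda k+1]_q .
$$
At $m=0$ the sum becomes $\sum_kq^{\lambda k}=[\lambda N]_q/[\lambda]_q$. This
proves the first congruence.

In the same way, $\Delta(T(m,\lambda);t)=[m\lambda]_t/([m]_t[\lambda]_t)$
becomes $\lambda/[\lambda]_t$ at $m=0$. Now put $t=q^N$ and use the identity
$[\lambda]_{q^N}=[\lambda N]_q/[N]_q$ to obtain the second congruence.
\end{proof}

For $N=2$ this recovers a congruence of the kind found by Traczyk and
Yokota~\cite{Tr,Y}.

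\end{document}
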